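\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\el}[1]{{}^{#1}\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Fields of Moduli of Hyperelliptic and Plane Curves\\
without the Classification of Their Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
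\maketitle

\begin{abstract}
A curve need not have a model over its field of moduli. Huggins proved that, in characteristic different from $2$, a hyperelliptic or smooth plane curve has such a model unless its automorphism group is of one of a few kinds. We give short proofs of both of her theorems, over arbitrary fields of characteristic not $2$ and with wild automorphisms allowed. They use neither stacks nor the lists of finite subgroups of $\PGL_2$ and $\PGL_3$.

In Section~1, we reduce to Galois descent over a perfect field. In Section~2, we prove the group-theoretic statement that replaces the lists. In Section~3, we restate descent as the splitting of a group extension. In Sections~4 and~5, we split this extension for hyperelliptic curves and for plane curves.
\end{abstract}

\section*{Introduction}

Every field of definition of a curve contains its field of moduli, and one wants to know when the field of moduli is itself a field of definition. Weil's descent theorem~\cite{Weil} gives a positive answer for curves without automorphisms, while Shimura~\cite{Shimura} found hyperelliptic curves for which the answer is negative. Huggins's thesis~\cite{Huggins} has two main theorems on this question, one for hyperelliptic curves and one for plane curves. She proves them by going through the finite subgroups of $\PGL_2$ and $\PGL_3$, computing normalizers, invariants and cocycles. The plane theorem has seventeen cases. We prove both theorems by a different method.

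In Section~1, we pass from the field of moduli, defined as an intersection of fields, to a Galois descent problem. Like Matsusaka~\cite{Matsusaka} and Koizumi~\cite{Koizumi}, we use the smallest field of definition of a variety of projective models. We need only one orbit in an affine space, and no Chow forms.

In Section~2, we show by Burnside's transfer theorem that only three irreducible finite subgroups of $\PGL_3$ satisfy a certain condition on their Sylow normalizers. In Section~3, we explain why Sylow normalizers are relevant: by the Frattini argument, the automorphism group may be replaced by any one of them in the descent problem.

In Section~4, we prove the theorem for hyperelliptic curves \cite[Theorems~4.1.1 and~4.1.2]{Huggins}: \emph{in characteristic $p\ne2$, a hyperelliptic curve $X$ with hyperelliptic involution $\iota$ is definable over its field of moduli unless $\Aut(X)/\la\iota\ra$ is cyclic of order prime to $p$.} The simplest earlier proof we know is Bresciani's~\cite{BrLine}. Ours shares two ideas with it. One is the use of rational points on $X/\Aut(X)$, due to D\`ebes and Emsalem~\cite{DE}. The other is that an odd number of branch points produces such rational points, as in Artebani and Quispe~\cite{AQ}. Here the simplification lies in the tools. An orbit count, Sylow's theorem and Hilbert's Theorem~90 take the place of gerbes and of the Riemann--Hurwitz formula with wild ramification and inseparable residue fields.

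In Section~5, we prove the theorem for plane curves \cite[Theorems~6.4.8 and~6.4.9]{Huggins}: \emph{in characteristic not $2$, a smooth plane curve $X$ of degree greater than $3$ is definable over its field of moduli unless $\Aut(X)$ stabilizes a flag or is conjugate to one of the Hessian groups $\G_{18}$, $\G_{36}$.} Remark~\ref{same} matches these exceptions with Huggins's. In characteristic $0$, Bresciani~\cite{BrPlane} has proved a sharper theorem, which Bresciani and Yang~\cite{BY} develop further. His proof goes through the list of finite subgroups of $\PGL_3$, and uses the Lang--Nishimura theorem for stacks and the classification of singularities in~\cite{BrSing}. In positive characteristic we know of no proof other than the original one.

Some steps in Section~5 have precedents. Restriction to an invariant line is used in both~\cite{Huggins} and~\cite{BrPlane}. Character lattices with a permuted basis are used for diagonal groups in~\cite{BY}. Huggins treats the group $\G_9$ by splitting its normalizer, and Lemma~\ref{nine} is a variant of that argument. The step we have not found elsewhere is the reduction to Sylow normalizers. Because of it, groups such as $A_6$, $\mathrm{PSL}_3(\F_q)$ and $\mathrm{PSU}_3(\F_q)$ never have to be examined.

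\section{Fields of moduli}

A \emph{curve} is smooth, projective, geometrically integral, and of genus at least $2$. The group $\Aut(X)$ is always taken over an algebraic closure. The characteristic is denoted by $p$, and $p\neq 2$. When $p=0$, a $p$-group is trivial and every positive integer counts as prime to $p$.

\begin{df}
Let $X$ be a curve over an algebraically closed field $\Omega$. A subfield of $\Omega$ over which $X$ has a model is a \emph{field of definition}. The \emph{field of moduli} $K_X$ is the intersection of these subfields. For a curve over any other field, these terms refer to its base change to an algebraic closure, and the curve is said to be \emph{definable} over each field of definition of that base change.

If $K$ is perfect with algebraic closure $F$ and $X$ is a curve over $F$, the \emph{field of moduli relative to $F/K$} is the fixed field of $\{\sigma\in\Gal(F/K): \el{\sigma}X\cong X\}$.
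\end{df}

The last subgroup is open, since $X$ has a model over a finite extension of $K$. It is therefore the whole Galois group of $F$ over the relative field of moduli.

Let $F/K$ be any Galois extension, and let $X$ be a curve over $F$. An automorphism of the scheme $X$ is \emph{semilinear} if it lies over some $\sigma\in\Gal(F/K)$. Giving one amounts to giving an $F$-isomorphism between $X$ and $\el{\sigma}X$. A model of $X$ over a finite subextension $K'$ gives a semilinear action of $\Gal(F/K')$. The actions given by two such models agree on an open subgroup. We call a semilinear action of $\Gal(F/K)$ \emph{continuous} if it too agrees with them on an open subgroup.

\begin{thm}[Weil]\label{weil}
Every continuous semilinear action of $\Gal(F/K)$ on a curve over $F$ comes from a model over $K$.
\end{thm}
\begin{proof}
This is Galois descent, \cite[Theorem~1]{Weil}.
\end{proof}

\begin{thm}[Deligne--Mumford]\label{dm}
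The scheme of isomorphisms between two curves over a field is finite and unramified. In particular, if the field is separably closed, every isomorphism over an extension field is defined over the field itself.
\end{thm}
\begin{proof}
See \cite[Theorem~1.11]{DM}.
\end{proof}

\begin{prop}\label{reduction}
Let $X$ be a curve over an algebraically closed field $\Omega$. There are a perfect subfield $K\subseteq\Omega$, with algebraic closure $F\subseteq\Omega$, and an $F$-model $Y$ of $X$ such that
\begin{enumerate}
\item[(a)] $\el{\sigma}Y\cong Y$ for all $\sigma\in\Gal(F/K)$;
\item[(b)] if $Y$ has a model over $K$, then $X$ has a model over $K_X$.
\end{enumerate}
\end{prop}
\begin{proof}
Embed $X$ tricanonically in $\PP^{n-1}$. Choose $m$ so that the forms of degree $m$ vanishing on $X$ define it as a scheme, and let $(f_1,\dots,f_q)$ be a basis of these forms. This is a point of the affine space $A$ of $q$-tuples of forms of degree $m$. The group $\mathbf G=\GL_n\times\GL_q$ acts on $A$, and the action is defined over the prime field. Let $O\subseteq A(\Omega)$ be the orbit of $(f_1,\dots,f_q)$. Every point of $O$ defines a curve isomorphic to $X$.

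Let $J\subseteq\Omega[A]$ be the ideal of $O$, which is prime. There is a smallest subfield $k\subseteq\Omega$ such that $J$ is spanned by polynomials over $k$. It is generated by the coefficients of the reduced echelon basis of $J$ for a fixed monomial order. If $X$ has a model over $k'$, its tricanonical embedding gives a point $a\in O\cap A(k')$. Then $J$ is the kernel of the pullback $\Omega[A]\to\Omega[\mathbf G]$ along $g\mapsto ga$, and this linear map is defined over $k'$. Hence $k$ lies in every field of definition of $X$.

The closure $Z$ of $O$ is a geometrically integral variety defined over $k$. Its points over the separable closure $k^s\subseteq\Omega$ are dense \cite[AG.13.3]{Borel}, and $O$ is open in $Z$ \cite[I.1.8]{Borel}. So $O$ has a $k^s$-point, which gives a $k^s$-model $X_0$ of $X$. Extend any $\sigma\in\Gal(k^s/k)$ to $\Omega$. Then $\sigma(O)$ and $O$ are dense open orbits in $Z$, so they are equal. Thus $\el{\sigma}X_0\cong X_0$ over $\Omega$, and hence over $k^s$ by Theorem~\ref{dm}.

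Let $K$ be the perfect closure of $k$, so that $\Gal(F/K)=\Gal(k^s/k)$, and put $Y=(X_0)_F$. We have proved~(a). A $K$-model of $Y$ gives a continuous semilinear action on $Y$. By Theorem~\ref{dm} it comes from a continuous semilinear action on $X_0$, so $X_0$ has a $k$-model by Theorem~\ref{weil}. Then $k$ is a field of definition contained in all the others, and so $k=K_X$.
\end{proof}

\section{Finite subgroups of projective linear groups}

In this section $F$ is algebraically closed. A \emph{flag} in $\PP^2$ is a line together with a point on it. A subgroup of $\PGL_3(F)$ is \emph{irreducible} if it stabilizes no point and no line.

\begin{lem}\label{pgroup}
The fixed points of a finite $p$-subgroup $P\subseteq\PGL_n(F)$ form a nonempty linear subspace of $\PP^{n-1}$. In particular, a finite irreducible subgroup of $\PGL_3(F)$ has no nontrivial normal $p$-subgroup.
\end{lem}
\begin{proof}
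We may assume $p>0$. The kernel of $\SL_n(F)\to\PGL_n(F)$ has order prime to $p$, so a Sylow $p$-subgroup of the preimage of $P$ maps isomorphically onto $P$. This linear $p$-group fixes a nonzero vector, and its only eigenvalue is $1$. This proves the first claim. If $n=3$ and $P\ne1$, the fixed subspace is a point or a line, and the normalizer of $P$ stabilizes it.
\end{proof}

\begin{lem}\label{flag}
Let $G\subseteq\PGL_3(F)$ be a finite group that stabilizes a flag. Then every normal subgroup $Q$ of $G$ of order prime to $p$ is central.
\end{lem}
\begin{proof}
In suitable coordinates, $G$ is a group of lower triangular matrices with last diagonal entry $1$. Its unipotent elements form a normal $p$-subgroup $P$, and $G/P\subseteq(F^\times)^2$ is abelian. So $[G,Q]\subseteq P\cap Q=1$.
\end{proof}

\begin{rem}\label{same}
In this proof $|G/P|$ is prime to $p$, so $G=P\rtimes D$ by the Schur--Zassenhaus theorem. By Maschke's theorem, $D$ is diagonal in a basis adapted to the flag. Up to conjugacy, the finite groups that stabilize a flag are therefore exactly the diagonal groups ($P=1$) and the groups of \cite[Lemma~2.3.7(s)]{Huggins} ($P\neq1$).
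\end{rem}

The following groups are defined only for $p\ne3$. Let $\omega$ be a primitive cube root of unity. In $\PGL_3(F)$, put $S=\diag(1,\omega,\omega^2)$, $U=\diag(1,1,\omega)$, and
\[
T=\begin{bmatrix}0&1&0\\0&0&1\\1&0&0\end{bmatrix},\qquad
R=\begin{bmatrix}1&0&0\\0&0&1\\0&1&0\end{bmatrix},\qquad
V=\begin{bmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{bmatrix}.
\]
As in~\cite{Huggins}, let $\G_9=\la S,T\ra\cong\F_3^2$, $\G_{18}=\la\G_9,R\ra$ and $\G_{36}=\la\G_{18},V\ra$. We have $V^2=R$. Conjugation by $R$, $U$, $V$ sends the pair $(S,T)$ to
\begin{equation}\label{conj}
(S^{-1},T^{-1}),\qquad (S,S^{-1}T),\qquad (T,S^{-1}),
\end{equation}
respectively.

\begin{lem}\label{hessian}
Suppose $p\ne3$, and let $N(\G_9)$ be the normalizer of $\G_9$ in $\PGL_3(F)$.
\begin{enumerate}
\item[(a)] The group $\G_9$ is its own centralizer, and $N(\G_9)/\G_9$ embeds in $\SL_2(\F_3)$.
\item[(b)] If $\G_9\subseteq G\subseteq N(\G_9)$ and $G/\G_9$ is abelian of order prime to $3$, then $G$ is conjugate to $\G_9$, $\G_{18}$ or $\G_{36}$.
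\end{enumerate}
\end{lem}
\begin{proof}
(a) An element of the centralizer permutes the three fixed points of $S$, and this permutation commutes with the $3$-cycle induced by $T$. So the element is a power of $T$ times some $\diag(1,\alpha,\beta)$. Commuting with $T$ forces $\beta=\alpha^2$ and $\alpha^3=1$, so the element lies in $\G_9$. The commutator of lifts to $\GL_3(F)$ is a nonzero alternating form $\G_9\times\G_9\to\la\omega\ra$. Conjugation by $N(\G_9)$ preserves it, and so has determinant $1$.

(b) Recall that $\SL_2(\F_3)=Q_8\rtimes\Z/3\Z$, with $Q_8$ the quaternion group. Its abelian subgroups of order prime to $3$ are $1$, $\{\pm1\}$, and three cyclic groups of order $4$. Any element of order $3$ permutes the last three transitively. By~\eqref{conj}, the images of $R$, $U$, $V$ have orders $2$, $3$, $4$. So $G$ is $\G_9$, $\G_{18}$, or $U^i\G_{36}U^{-i}$ for some $i$.
\end{proof}

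\begin{lem}\label{abelian}
Let $A\neq1$ be a finite abelian subgroup of $\PGL_3(F)$ of order prime to $p$. Then one of the following holds:
\begin{enumerate}
\item[(a)] the fixed locus of $A$ consists of a line and a point outside it;
\item[(b)] the fixed locus of $A$ consists of three noncollinear points;
\item[(c)] $p\ne3$ and $A$ contains a conjugate of $\G_9$.
\end{enumerate}
\end{lem}
\begin{proof}
The preimage of $A$ in $\SL_3(F)$ has order prime to $p$. If it is abelian, it is diagonalizable and we get (a) or~(b). Otherwise it contains $a,b$ with $ab=\zeta ba$ for a scalar $\zeta\ne1$. Taking determinants gives $\zeta^3=1$, so $p\ne3$. If $v\ne0$ and $av=\lambda v$, then $v,bv,b^2v$ are eigenvectors of $a$ with eigenvalues $\lambda,\zeta\lambda,\zeta^2\lambda$. They form a basis, and $b^3v\in Fv$. Rescale $b$ so that $b^3v=v$. In this basis $a$ and $b$ represent $S^{\pm1}$ and $T^{-1}$.
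\end{proof}

\begin{thm}[Burnside]\label{burnside}
Let $Q$ be a Sylow $r$-subgroup of a finite group $G$. If $Q$ is central in $N_G(Q)$, then $G$ has a normal subgroup of order prime to $r$ with quotient isomorphic to $Q$. In particular, $r$ does not divide the order of the commutator subgroup $G'$.
\end{thm}
\begin{proof}
See \cite[Theorem~5.13]{Isaacs}. The last claim follows because $Q$ is abelian.
\end{proof}

The next proposition is our substitute for the classification.

\begin{prop}\label{sylow}
Let $G\subseteq\PGL_3(F)$ be finite and irreducible. Suppose that for every prime $r\ne p$ and every nontrivial Sylow $r$-subgroup $Q$ of $G$, either $N_G(Q)$ stabilizes a flag or $Q$ is conjugate to $\G_9$. Then $G$ is conjugate to $\G_9$, $\G_{18}$ or $\G_{36}$.
\end{prop}
\begin{proof}
If $N_G(Q)$ stabilizes a flag, then $r\nmid|G'|$ by Lemma~\ref{flag} and Theorem~\ref{burnside}.

Suppose that this happens for every such $Q$. Then $G'$ is a normal $p$-subgroup, so $G'=1$ by Lemma~\ref{pgroup}. By the same lemma $G$ is not a $p$-group, so at least one such $Q$ exists. Then $G=N_G(Q)$ stabilizes a flag, a contradiction.

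We may thus assume that $p\ne3$ and that $\G_9$ is a Sylow $3$-subgroup of $G$. No prime other than $3$ and $p$ divides $|G'|$. So $N=G'\G_9$ is a normal subgroup of $G$ in which $\G_9$ has index a power of $p$ (index $1$ if $p=0$). The $p$-group $N_N(\G_9)/\G_9$ embeds in $\SL_2(\F_3)$, which has order $24$, so it is trivial. By Theorem~\ref{burnside}, $\G_9$ has a normal complement in $N$. This complement is a $p$-group and is characteristic in $N$, so it is trivial by Lemma~\ref{pgroup}. Hence $G'\subseteq\G_9$, and Lemma~\ref{hessian}(b) applies.
\end{proof}

\section{Isomorphisms between a curve and its conjugates}\label{setup}

Let $K$ be a perfect field with algebraic closure $F$, and let $\Gamma=\Gal(F/K)$. Let $X$ be a curve over $F$ whose field of moduli relative to $F/K$ is $K$. The group $E$ of semilinear automorphisms of $X$ fits into an exact sequence
\[
1\to\Aut(X)\to E\to\Gamma\to1 .
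\]
A model of $X$ over a finite extension $K'$ of $K$ embeds $\Gal(F/K')$ in $E$ with finite index. We give $E$ the profinite topology in which this is an open embedding. We let $E$ act on points and functions so that $(hf)(hx)=\sigma(f(x))$ when $h$ lies over $\sigma$.

Each point, line, function, differential or automorphism that we consider is defined over a finite extension of $K$. All the stabilizers below are therefore open, and we will not repeat this.

\begin{df}
A subgroup $H\subseteq E$ is \emph{full} if it is open and maps onto $\Gamma$. We write $H^0=H\cap\Aut(X)$, so that $H/H^0=\Gamma$. If $H$ acts on a set, $H_x$ denotes the stabilizer of $x$.
\end{df}

\begin{lem}\label{split}
If there is a full subgroup $H$ with $H^0=1$, then $X$ has a model over $K$. Such a subgroup exists if $K$ is finite.
\end{lem}
\begin{proof}
The inverse of $H\to\Gamma$ is a continuous semilinear action, so Theorem~\ref{weil} applies. If $K$ is finite, then $\Gamma=\widehat\Z$, and any lift of the Frobenius to $E$ defines a continuous section $\Gamma\to E$. Its image is closed of finite index, hence open.
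\end{proof}

\begin{lem}[Frattini argument]\label{frattini}
Let a full subgroup $H$ act on a set with open stabilizers. If the orbit $H^0x$ is stable under $H$, then $H_x$ is full.
\end{lem}
\begin{proof}
Given $h\in H$, choose $g\in H^0$ with $hx=gx$. Then $g^{-1}h$ lies in $H_x$ and has the same image in $\Gamma$ as $h$.
\end{proof}

We will produce stable orbits with Hilbert's Theorem~90, in the following form: \emph{a finite-dimensional $F$-vector space on which $\Gamma$ acts semilinearly, with open stabilizers, has a basis of fixed vectors.}

If $X$ is hyperelliptic, its hyperelliptic involution $\iota$ is unique and hence central in $E$. So $E$ acts semilinearly on $X/\la\iota\ra\cong\PP^1_F$. For plane curves we use the following classical fact.

\begin{thm}\label{linear}
Over an algebraically closed field, every isomorphism between smooth plane curves of degree greater than $3$ extends to a projective transformation.
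\end{thm}
\begin{proof}
See~\cite{Chang}.
\end{proof}

The extension is unique. So if $X$ is such a curve, then $\Aut(X)\subseteq\PGL_3(F)$, and $E$ acts semilinearly on $\PP^2_F$ and on the dual plane.

\section{Descent of hyperelliptic curves}

\subsection{Actions on a projective line}

We keep the notation of Section~\ref{setup}. The following lemma serves for both main theorems.

\begin{lem}\label{line}
Suppose that $K$ is infinite. Let a full subgroup $H$ act semilinearly on $L\cong\PP^1_F$, with open stabilizers on rational functions. Let $G$ be the image of $H^0$ in $\Aut(L)$. Assume that $H$ fixes a point of $L$, or that $G$ is not a cyclic group of order prime to $p$. Then infinitely many $G$-orbits in $L$ are stable under $H$. Consequently, for infinitely many $x\in L$, the group $H_x$ is full and $H_x^0$ acts trivially on $L$.
\end{lem}
\begin{proof}
The group $\Gamma=H/H^0$ acts on $B=L/G$, and $B\cong\PP^1_F$ by L\"uroth's theorem. We first find a $\Gamma$-stable effective divisor $\Delta$ of degree $3$ on $B$.

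If $H$ fixes a point, take three times its image. If $p$ divides $|G|$, then each Sylow $p$-subgroup of $G$ fixes exactly one point, by Lemma~\ref{pgroup}. These points form an $H$-stable set, and by Sylow's theorem they form a single $G$-orbit. Take three times its image.

In the remaining case $G$ is not cyclic and $n=|G|$ is prime to $p$. Each nontrivial element of $G$ fixes exactly two points. The group $G$ fixes none, since an affine group of order prime to $p$ contains no nontrivial translation and so embeds in $F^\times$. The sizes $n_1,\dots,n_s$ of the nonfree orbits thus satisfy $1<n_i\le n/2$. Counting the pairs $(g,x)$ with $g\ne1$ and $gx=x$ gives
\[
\sum_{i=1}^s(n-n_i)=2(n-1).
\]
Each term is at least $n/2$ and less than $n-1$, so $s=3$. Let $\Delta$ be the sum of the three corresponding points of $B$.

Choose a coordinate $t$ on $B$ in which $\Delta$ is the zero divisor of a cubic polynomial $c(t)$. The differentials with divisor at least $-\Delta$ are the $(\alpha+\beta t)\,dt/c(t)$ with $\alpha,\beta\in F$. By Hilbert's Theorem~90, this two-dimensional space has a $\Gamma$-fixed basis. The ratio of the two basis elements is a $\Gamma$-fixed coordinate $u$ on $B$. The infinitely many points at which $u$ takes a value in $K$ are fixed by $\Gamma$, so they are $H$-stable $G$-orbits. All but finitely many $G$-orbits are free, and the last claim follows from Lemma~\ref{frattini}.
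\end{proof}

\subsection{The theorem for hyperelliptic curves}

\begin{thm}\label{hyprel}
Let $K$ be a perfect field of characteristic $p\neq2$ with algebraic closure $F$, and let $X$ be a hyperelliptic curve over $F$. If $\Aut(X)/\la\iota\ra$ is not cyclic, or has order divisible by $p$, then $X$ has a model over its field of moduli relative to $F/K$.
\end{thm}
\begin{proof}
Replace $K$ by the relative field of moduli. By Lemma~\ref{split} we may assume that $K$ is infinite. Apply Lemma~\ref{line} to $H=E$ and $L=X/\la\iota\ra$. The preimage in $X$ of an orbit in $L$ is a single $\Aut(X)$-orbit, so infinitely many $\Aut(X)$-orbits in $X$ are $E$-stable. Choose a point $x$ in a free one. Then $E_x$ is full by Lemma~\ref{frattini}, and $E_x^0=1$. Now apply Lemma~\ref{split}.
\end{proof}

\begin{thm}\label{hypabs}
Let $X$ be a hyperelliptic curve over any field of characteristic $p\ne2$. If $\Aut(X)/\la\iota\ra$ is not cyclic, or has order divisible by $p$, then $X$ is definable over its field of moduli.
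\end{thm}
\begin{proof}
Pass to an algebraic closure and take $Y$ as in Proposition~\ref{reduction}. By Theorem~\ref{dm}, $\Aut(Y)=\Aut(X)$. The quotient $Y/\la\iota\ra$ has genus $0$, so $Y$ satisfies the hypotheses of Theorem~\ref{hyprel}. That theorem and Proposition~\ref{reduction} give the result.
\end{proof}

\subsection{Equations for the model}

If the relative field of moduli $K$ is infinite, the point $x$ in the proof of Theorem~\ref{hyprel} is a $K$-point of the model. The quotient of the model by $\iota$ is then $\PP^1_K$. The same is true if $K$ is finite, since a conic over a finite field has a point. So the model has an equation $y^2=f(t)$ with $f\in K[t]$. This recovers \cite[Proposition~4.2.2]{Huggins}.

\section{Descent of plane curves}

\subsection{Invariant lines and triangles}

In this subsection we keep the notation of Section~\ref{setup}. We assume that $K$ is infinite and that $X\subset\PP^2_F$ is a smooth plane curve of degree greater than $3$.

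\begin{prop}\label{reducible}
Suppose that for some full subgroup $H$, the group $H^0$ stabilizes a point or a line but no flag. Then $X$ has a model over $K$.
\end{prop}
\begin{proof}
Working in the dual plane if necessary, we may assume that $H^0$ stabilizes a line $\ell$. It fixes no point of $\ell$, so its image in $\Aut(\ell)$ is not cyclic. It stabilizes no second line, since that line would meet $\ell$ in a fixed point. As $H$ normalizes $H^0$, it follows that $H$ stabilizes $\ell$. We now apply Lemma~\ref{line} three times.

First, the action of $H$ on $\ell$ gives a point $x\in\ell$ such that $H_1=H_x$ is full and $H_1^0$ acts trivially on $\ell$. Next, $H_1$ acts on the pencil of lines through $x$ and fixes its member $\ell$. This gives a line $m\ne\ell$ through $x$ whose stabilizer $H_2\subseteq H_1$ is full. Finally, $H_2$ acts on $m$ and fixes $x$. This gives a full subgroup $H_3\subseteq H_2$ such that $H_3^0$ acts trivially on $m$.

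A projective transformation that fixes two distinct lines pointwise is the identity. So $H_3^0=1$, and Lemma~\ref{split} applies.
\end{proof}

\begin{prop}\label{triangle}
Suppose that a full subgroup $H$ permutes three noncollinear points, and that $H^0$ permutes them transitively. Then $X$ has a model over $K$.
\end{prop}
\begin{proof}
Take the three points as the vertices of the coordinate triangle $z_0z_1z_2=0$. Let $D$ be the group of diagonal elements of $H^0$. It is normal in $H$. If $H^0$ induces the group $A_3$ on the vertices, let $H_1\subseteq H$ be the stabilizer of one vertex. If it induces $S_3$, let $H_1$ be the stabilizer of an ordering of the vertices. In both cases $H_1$ is full by Lemma~\ref{frattini}, and $H_1^0=D$. The image of $H_1$ in $S_3$ is trivial or generated by a transposition.

Consider the lattice
\[
M=\{a\in\Z^3: a_0+a_1+a_2=0\text{ and }z^a=z_0^{a_0}z_1^{a_1}z_2^{a_2}\text{ is $D$-invariant}\}.
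\]
It has rank $2$ and is stable under the image of $H$ in $S_3$. A $3$-cycle acts as a rotation of order $3$, so $M$ is a hexagonal lattice: it has six shortest nonzero vectors, and any two of them that are not proportional form a basis. A transposition $\tau$ preserving $M$ acts as a reflection. At most four of the six vectors are eigenvectors of $\tau$, and any other one $a$ gives a basis $\{a,\tau a\}$. Thus $M$ has a basis $\{a,b\}$ that is permuted by $H_1$.

It follows that $\Gamma=H_1/D$ acts semilinearly on $Fz^a\oplus Fz^b$. By Hilbert's Theorem~90 there is a fixed basis $u,v$. Let $W$ be the torus $z_0z_1z_2\ne0$. Since $M$ is the character group of $W/D$, the map $(z^a,z^b)\colon W\to(F^\times)^2$ is onto, and its fibres are the $D$-orbits. So $(u,v)$ maps $W$ onto the complement of two lines in $F^2$, with the same fibres.

As $K$ is infinite, there is $x\in W$ with $u(x),v(x)\in K$. The fibre $Dx$ is then $H_1$-stable, and $D$ acts freely on it. By Lemma~\ref{frattini} the stabilizer of $x$ in $H_1$ is full. It meets $\Aut(X)$ trivially, so Lemma~\ref{split} applies.
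\end{proof}

\begin{lem}\label{nine}
If $\Aut(X)$ is conjugate to $\G_9$, then $X$ has a model over $K$.
\end{lem}
\begin{proof}
Choose coordinates so that $\Aut(X)=\G_9$. The group $E$ acts by conjugation on the set of elements of $\PGL_3(F)$ that invert every element of $\G_9$. By~\eqref{conj} and Lemma~\ref{hessian}(a), this set is the coset $\G_9R$. Since $gRg^{-1}=g^2R$ for $g\in\G_9$, the group $\G_9$ acts on it simply transitively. Apply Lemmas~\ref{frattini} and~\ref{split}.
\end{proof}

\subsection{The theorem for plane curves}

\begin{thm}\label{planerel}
Let $K$ be a perfect field of characteristic $p\ne2$ with algebraic closure $F$, and let $X$ be a smooth plane curve of degree greater than $3$ over $F$. Suppose that $\Aut(X)$ stabilizes no flag and is not conjugate to $\G_{18}$ or $\G_{36}$. Then $X$ has a model over its field of moduli relative to $F/K$.
\end{thm}
\begin{proof}
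Replace $K$ by the relative field of moduli, and suppose that $X$ has no model over $K$. Then $K$ is infinite by Lemma~\ref{split}, and $G=\Aut(X)$ is irreducible by Proposition~\ref{reducible}. We check the hypothesis of Proposition~\ref{sylow}.

Let $Q\neq1$ be a Sylow $r$-subgroup of $G$, with $r\ne p$, such that $N_G(Q)$ stabilizes no flag. By Sylow's theorem and Lemma~\ref{frattini}, the group $H=N_E(Q)$ is full. By Proposition~\ref{reducible}, $H^0=N_G(Q)$ fixes no point of $\PP^2$.

Apply Lemma~\ref{abelian} to the center of $Q$, which is nontrivial and whose fixed locus is stable under $H$. In case~(a), $H^0$ would fix the isolated point. In case~(b), $H^0$ would fix none of the three points and so would permute them transitively; Proposition~\ref{triangle} would then give a model. So case~(c) holds, and $Q$ both contains and centralizes a conjugate of $\G_9$. By Lemma~\ref{hessian}(a), $Q$ equals that conjugate.

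Proposition~\ref{sylow} now shows that $G$ is conjugate to $\G_9$, $\G_{18}$ or $\G_{36}$. The first is excluded by Lemma~\ref{nine} and the others by hypothesis. This is a contradiction.
\end{proof}

\begin{thm}\label{planeabs}
Let $X$ be a smooth plane curve of degree greater than $3$ over any field of characteristic not $2$, and let $\Omega$ be an algebraic closure of that field. Suppose that $\Aut(X)\subseteq\PGL_3(\Omega)$ stabilizes no flag and is not conjugate to $\G_{18}$ or $\G_{36}$. Then $X$ is definable over its field of moduli.
\end{thm}
\begin{proof}
Apply Proposition~\ref{reduction} to $X_\Omega$ to obtain $K$, $F$ and $Y$. The embedding $Y_\Omega\cong X_\Omega\subset\PP^2_\Omega$ spreads out to a closed embedding over a finitely generated $F$-subalgebra of $\Omega$. Specializing at a maximal ideal embeds $Y$ in $\PP^2_F$. The degree is unchanged, since the genus determines it.

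By Theorem~\ref{linear}, the two embeddings differ over $\Omega$ by a projective transformation. By Theorem~\ref{dm}, $\Aut(Y)$ and $\Aut(X)$ are therefore conjugate in $\PGL_3(\Omega)$. So $Y$ satisfies the hypotheses of Theorem~\ref{planerel}. That theorem and Proposition~\ref{reduction} give the result.
\end{proof}

\end{document}
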